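\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Ric{\operatorname{Ric}}\def\Hess{\operatorname{Hess}}
\def\id{\operatorname{id}}\def\diag{\operatorname{diag}}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\vd{\mathrm{d}}\def\e{\mathrm{e}}
\def\ptr#1{/\!/_{\!#1}}\def\pti#1{/\!/_{\!#1}^{-1}}

\begin{document}
\title[Optimal inequalities for pinched Ricci curvature]
{Optimal functional inequalities\\ for pinched Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-sided bounds on the Bakry--\'Emery Ricci curvature are characterized by
gradient, Poincar\'e and log-Sobolev inequalities which strengthen those of
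Cheng and Thalmaier. In particular, their exponential coefficient is replaced
by a sharp linear one. The strongest of the gradient inequalities describes
exactly, at every time, the closure of the joint range of the quantities
involved. Optimality is proved both for Brownian motion without drift and, in
each dimension at least nine, for diffusions with gradient drift.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}
Let $(M,g)$ be a complete connected Riemannian manifold without boundary, and
let $L=\Delta+Z$ for a $C^1$-vector field $Z$. The tensor
$$\Ric^Z(X,Y)=\Ric(X,Y)-\langle\nabla_XZ,Y\rangle$$
acts on $TM$ by $\Ric^Zv=\Ric^Z(\cdot,v)^\sharp$. Let $X_t$ be the
$L$-diffusion starting from $x$, assumed non-explosive, with filtration
$\mathscr F_t$, semigroup $P_t$ and parallel transport
$\ptr t\colon T_xM\to T_{X_t}M$. For $f\in\mathscr C:=\R+C_0^\infty(M)$ and
$p\in(1,2]$, put
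$$G_tf(x)=\E\big[\pti t\nabla f(X_t)\big],\qquad
\Phi_{p,t}(f)=\frac{p\,\big(P_tf^2-(P_t|f|^{2/p})^p\big)}{4(p-1)},$$
and let $\Phi_{1,t}(f)=\frac14\big(P_t(f^2\log f^2)-P_tf^2\log P_tf^2\big)$.
Classically (see \cite{Wbook}), the lower bound $\Ric^Z\ge k_1$ is equivalent
to either of
\begin{enumerate}[ 1)]
\item (gradient estimate) $|\nabla P_tf|\le\e^{-k_1t}P_t|\nabla f|$;
\item (Poincar\'e or log-Sobolev inequality)
$\Phi_{p,t}(f)\le\frac{1-\e^{-2k_1t}}{2k_1}P_t|\nabla f|^2$,
\end{enumerate}
where the quotient means $t$ if $k_1=0$.

Bounds on $|\Ric^Z|$ were characterized through analysis on path space by
A.~Naber \cite{N}, R.~Haslhofer and A.~Naber \cite{HN}, and F.-Y.~Wang and
B.~Wu \cite{WW}. Arbitrary bounds $k_1\le\Ric^Z\le k_2$ were treated by
L.-J.~Cheng and A.~Thalmaier \cite{CT} and, independently, by B.~Wu \cite{Wu}.
Characterizations of upper bounds of a different kind are given in
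\cite{St,W17}.

We recall the result to be improved. Throughout the paper,
$$k=\frac{k_1+k_2}2,\qquad\delta=\frac{k_2-k_1}2,\qquad
D=\{z\in\C\colon|z-k|\le\delta\}.$$
By \cite[Theorem 2.1]{CT}, pinching between $k_1$ and $k_2$ is equivalent to
\begin{equation}\label{CT}
|\nabla P_tf|^2-\e^{-2k_1t}P_t|\nabla f|^2\le
4\Big[(\e^{\delta t}-1)|\xi|^2
+\langle\xi,\nabla P_tf-\e^{-k_1t}G_tf\rangle\Big]\wedge0
\end{equation}
with $\xi=\nabla f$ or $\xi=\nabla P_tf$, and to bounds on $\Phi_{p,t}(f)$
containing a time integral of the same bracket. Both \cite{CT} and
\cite[Theorem 1.2]{Wu} rest on the estimate
$\|\e^{kt}Q_t-\id\|\le\e^{\delta t}-1$ for the damping process $Q_t$ defined
below. This leads to the following problem: \emph{Which relations between
$\nabla P_tf$, $G_tf$ and $P_t|\nabla f|^2$ does pinched curvature impose, and
how large can $\Phi_{p,t}(f)$ be when these three are given?}

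We solve this problem in the dimension-free setting. The relation is that, at
each point, there is $z\in D$ with
$$|a\nabla P_tf+b\,G_tf|\le|a\,\e^{-tz}+b|\,P_t|\nabla f|
\quad\text{for all }a,b\in\R,$$
and all data compatible with it are approached by examples. Non-real $z$ are
needed even when $Z=0$.

In Section~\ref{S2} we prove the new characterizations. One consequence is that
$\e^{\delta t}-1$ in \eqref{CT} can be replaced by $\delta t$. In
Section~\ref{S3} we state the optimality theorem and reduce it to the existence
of certain model manifolds. These are constructed in Section~\ref{S4}.

\section{Sharp characterizations for Ricci curvature}\label{S2}
Call a curve $\zeta\colon[0,t]\to\C$ \emph{admissible} if
$\zeta(r)=\exp\big(-\int_0^rz(u)\,\vd u\big)$ for a measurable
$z\colon[0,t]\to D$. Since $D$ is convex, the possible endpoints $\zeta(t)$ are
the numbers $\e^{-tz}$, $z\in D$.

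\begin{theorem}\label{th1}
Let $k_1\le k_2$ and fix $p\in[1,2]$. The following are equivalent, where each
of {\rm(ii)--(iii')} is required for all $f\in\mathscr C$, $t>0$ and at all
$x\in M$.
\begin{enumerate}
\item[\rm(i)] $\|\Ric^Z-k\id\|\le\delta$ on $M$.
\item[\rm(ii)] There is $z\in D$ such that
$$|a\nabla P_tf+b\,G_tf|\le|a\,\e^{-tz}+b|\,P_t|\nabla f|,\qquad a,b\in\R.$$
\item[\rm(ii')] One has
$$|\nabla P_tf-\e^{-k_1t}G_tf|^2\le
\delta t\,\Big(\e^{-2k_1t}(P_t|\nabla f|)^2-|\nabla P_tf|^2\Big).$$
\item[\rm(iii)] There is an admissible curve $\zeta$ such that both
\begin{align*}
|a\nabla P_tf+b\,G_tf|^2&\le|a\,\zeta(t)+b|^2\,P_t|\nabla f|^2,\qquad a,b\in\R,\\
\Phi_{p,t}(f)&\le\Big(\int_0^t|\zeta(r)|^2\,\vd r\Big)P_t|\nabla f|^2.
\end{align*}
\item[\rm(iii')] One has
$$\int_0^tP_{t-r}|\nabla P_rf-\e^{-k_1r}G_rf|^2\,\frac{\vd r}r\le
\delta\Big(\frac{1-\e^{-2k_1t}}{2k_1}P_t|\nabla f|^2-\Phi_{p,t}(f)\Big).$$
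\end{enumerate}
\end{theorem}

\begin{remark}
For vectors $U,\xi$ and $c>0$ we have
$-|U|^2/c\le4[c|\xi|^2+\langle\xi,U\rangle]\wedge0$. Hence (ii') gives
\eqref{CT} for every $\xi$, with $\delta t$ in place of $\e^{\delta t}-1$ and
$(P_t|\nabla f|)^2$ in place of $P_t|\nabla f|^2$. (For $\delta=0$, let
$k_2\downarrow k_1$.) In the same way, (iii') gives the Poincar\'e and
log-Sobolev inequalities of \cite[Theorem 2.1]{CT} with $\delta(t-r)$ in place
of $\e^{\delta(t-r)}-1$. Here we read the last inner product of their (iii')
and (iv') with $\nabla P_{t-r}f(X_r)$, as in \cite[Theorem 4.1]{CT}.
\end{remark}

\begin{remark}\label{plane}
Let $M=\C$, $Z(x)=-\bar zx$ and $f(x)=\operatorname{Re}x$, the latter
approximated by cut-offs. Then $\Ric^Z$ is multiplication by $z$, and
$$\nabla P_tf=\e^{-tz},\qquad G_tf=1,\qquad
\Phi_{2,t}(f)=\int_0^t|\e^{-rz}|^2\,\vd r.$$
If $\delta>0$ and $z\to k_1$ along $\partial D$, the ratio of the two sides
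tends to $1$ in (ii'), and in (iii') with $p=2$. So the constants are sharp for
each $t$. By \eqref{shift} below, this holds for every $p$.

If $\Ric^Z$ is symmetric, for instance if $Z$ is a gradient, then (i) just says
$k_1\le\Ric^Z\le k_2$. In general, pinching must be understood as (i), which is
the property used in the proof in \cite{CT}. Indeed, for $z=\mathrm i$ the
quadratic form of $\Ric^Z$ vanishes, while \eqref{CT} with $k_1=k_2=0$ would
give $0\le4(\cos t-1)$.
\end{remark}

The following lemma reduces the problem to the complex plane. The encoding of
length and angle by one complex number comes from the scaled relative graphs of
\cite{RHY}. Inequality \eqref{avg} is a continuous analogue of the composition
rule for averaged operators in \cite{OY}.

\begin{lemma}\label{curve}
Let $w$ be a $C^1$-curve on $[0,t]$ in a real Hilbert space, such that
$\|w'+kw\|\le\delta\|w\|$. Then there is an admissible $\zeta$ with
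$$\|aw(r)+bw(0)\|=|a\zeta(r)+b|\,\|w(0)\|,\qquad a,b\in\R,\ r\in[0,t].$$
Moreover, every admissible curve satisfies
\begin{equation}\label{avg}
|\zeta(r)-\e^{-k_1r}|^2\le\delta r\,\big(\e^{-2k_1r}-|\zeta(r)|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By Gronwall's lemma, $w$ vanishes identically or nowhere. So we may assume that
$v=w(0)$ is a unit vector. The map
$$\pi(u)=\langle u,v\rangle+\mathrm i\,\|u-\langle u,v\rangle v\|$$
is $1$-Lipschitz and positively homogeneous, and $|a\pi(u)+b|=\|au+bv\|$. Put
$\zeta=\pi(w)$. As $\e^{kr}\zeta=\pi(\e^{kr}w)$, we have almost everywhere
$$|\zeta'+k\zeta|\le\|w'+kw\|\le\delta|\zeta|.$$
Thus $z=-\zeta'/\zeta$ takes values in $D$, and $\zeta$ is admissible.

Next, $z\in D$ means $|z-k_1|^2\le2\delta\operatorname{Re}(z-k_1)$. Hence for
admissible $\zeta$, the curve $\omega=\e^{k_1r}\zeta$ satisfies
$|\omega'|^2\le-\delta(|\omega|^2)'$. Therefore
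$|\omega(r)-1|^2\le r\int_0^r|\omega'|^2\le\delta r(1-|\omega(r)|^2)$, which is
\eqref{avg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
{\bf Part I.} Assume (i); the converse implications are proved in Part II. Let
$\mathcal R_s=\pti s\Ric^Z\ptr s$, and let $Q_s'=-Q_s\mathcal R_s$, $Q_0=\id$.
Put
$$v=\pti t\nabla f(X_t),\qquad w(r)=Q_{t-r}^{-1}Q_t\,v.$$
Then $w(0)=v$ and $w'(r)=-\mathcal R_{t-r}w(r)$. Consequently, pathwise,
\begin{equation}\label{incl}
|w'+kw|\le\delta|w|,\qquad|w(r)|\le\e^{-k_1r}|v|.
\end{equation}
The derivative formula $\nabla P_tf(x)=\E[Q_tv]$ holds whenever $\Ric^Z$ is
bounded below \cite{EL,Wbook}. With the Markov property it gives, for $s=t-r$,
\begin{equation}\label{cond}
\E[w(r)|\mathscr F_s]=\pti s\nabla P_rf(X_s),\qquad
\E[v|\mathscr F_s]=\pti sG_rf(X_s).
\end{equation}

{\bf(a)} (i) $\Rightarrow$ (ii) $\Rightarrow$ (ii'): We may assume that
$c=\E|v|=P_t|\nabla f|(x)$ is positive. Consider the probability measure
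$\tilde\P=c^{-1}|v|\,\P$. By \eqref{incl} and bounded convergence,
Lemma~\ref{curve} applies to $w/|v|$ in $L^2(\tilde\P;T_xM)$. Hence
$$|a\nabla P_tf+b\,G_tf|=c\,\Big|\tilde\E\,\frac{aw(t)+bv}{|v|}\Big|
\le c\,|a\zeta(t)+b|,$$
which is (ii). Taking $(a,b)=(1,-\e^{-k_1t})$ and $(1,0)$ in (ii), and using
\eqref{avg}, we obtain
$|\nabla P_tf-\e^{-k_1t}G_tf|^2+\delta t|\nabla P_tf|^2
\le\delta t\,\e^{-2k_1t}c^2$. This is (ii').

{\bf(b)} (i) $\Rightarrow$ (iii): As in \cite{CT}, we start from the usual
semigroup interpolation. If $\inf f>0$ and $h_r=P_rf^{2/p}$, It\^o's formula
gives
\begin{equation}\label{interp}
\Phi_{p,t}(f)=\frac{p^2}4\int_0^tP_{t-r}\big(h_r^{p-2}|\nabla h_r|^2\big)\,\vd r.
\end{equation}
By \eqref{cond} for $f^{2/p}$, the Cauchy--Schwarz inequality and Jensen's
inequality $P_rf^{2(2-p)/p}\le h_r^{2-p}$,
$$|\nabla h_r|^2(X_{t-r})\le\frac4{p^2}\,h_r^{2-p}(X_{t-r})\,
\E\big[|w(r)|^2\,\big|\,\mathscr F_{t-r}\big].$$
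Thus $\Phi_{p,t}(f)\le\int_0^t\E|w(r)|^2\,\vd r$. This extends to every
$f\in\mathscr C$, since replacing $f$ by $\sqrt{f^2+\varepsilon}$ multiplies
$w$ by a scalar of modulus at most one. Now Lemma~\ref{curve} in
$L^2(\P;T_xM)$ provides an admissible $\zeta$ with
\begin{equation}\label{L2}
\E|aw(r)+bv|^2=|a\zeta(r)+b|^2\,P_t|\nabla f|^2,
\end{equation}
and both inequalities in (iii) follow.

{\bf(c)} (i) $\Rightarrow$ (iii'): For the curve found in (b), formulas
\eqref{cond}, \eqref{L2} and \eqref{avg} give
$$P_{t-r}|\nabla P_rf-\e^{-k_1r}G_rf|^2\le
\delta r\,\big(\e^{-2k_1r}-|\zeta(r)|^2\big)P_t|\nabla f|^2.$$
Divide by $r$, integrate, and use the second inequality in (iii).
\end{proof}

For the converse we use Bochner's formula
\begin{equation}\label{Boch}
\square^Z\nabla f=\nabla Lf+\Ric^Z\nabla f,\qquad
\square^Z:=\operatorname{tr}\nabla^2+\nabla_Z,
\end{equation}
and the following consequence of Taylor's formula, for bounded $f$:
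\begin{equation}\label{shift}
\lim_{n\to\infty}\Phi_{p,t}(f+n)=\Phi_{2,t}(f+\|f\|_\infty)
=\tfrac12\big(P_tf^2-(P_tf)^2\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
{\bf Part II.} Write $\mathcal S=\Ric^Z-k_1\id$. Given a unit vector
$\xi\in T_xM$, choose $f\in C_0^\infty(M)$ with $\nabla f(x)=\xi$ and
$\Hess f(x)=0$. By local parabolic regularity and It\^o's formula, we have
$\nabla P_tf=\nabla f+t\nabla Lf+o(t)$ and
$G_tf=\nabla f+t\,\square^Z\nabla f+o(t)$ locally uniformly. So by \eqref{Boch},
\begin{equation}\label{exp1}
\nabla P_tf-\e^{-k_1t}G_tf=-t\,\mathcal S\nabla f+o(t)
\quad\text{locally uniformly.}
\end{equation}
The small-time formulas of \cite[Theorem 2.2.4]{Wbook} (see also
\cite[Lemma 2.5]{CT}) state that, at $x$,
\begin{align}
\e^{-2k_1t}P_t|\nabla f|^2-|\nabla P_tf|^2
&=2t\langle\mathcal S\xi,\xi\rangle+o(t),\label{exp2}\\
\frac{1-\e^{-2k_1t}}{2k_1}P_t|\nabla f|^2-\frac{P_tf^2-(P_tf)^2}2
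&=t^2\langle\mathcal S\xi,\xi\rangle+o(t^2).\label{exp3}
\end{align}

By the last argument in (a), each of (ii), (ii') and (iii) implies (ii') with
$P_t|\nabla f|^2$ in place of $(P_t|\nabla f|)^2$. Dividing by $t^2$ and using
\eqref{exp1} and \eqref{exp2}, we get
$$|\mathcal S\xi|^2\le2\delta\langle\mathcal S\xi,\xi\rangle.$$
If (iii') holds, apply it to $f+n$ and let $n\to\infty$. By \eqref{exp1}, its
left-hand side is at least $\frac12t^2|\mathcal S\xi|^2+o(t^2)$, so \eqref{exp3}
gives the same inequality. It is equivalent to
$|\mathcal S\xi-\delta\xi|\le\delta$, which is (i).
\end{proof}

\section{Optimality of the characterizations}\label{S3}
We now show that everything allowed by (ii) occurs in the limit, together with
equality in the second inequality of (iii).

\begin{theorem}\label{th2}
Let $k_1<k_2$, $t>0$ and $p\in[1,2]$. Let $\zeta$ be admissible, and let
$A,B\in\R^2$ satisfy
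\begin{equation}\label{data}
|aA+bB|\le|a\zeta(t)+b|,\qquad a,b\in\R.
\end{equation}
For each $\varepsilon>0$ there are a complete manifold $M$, a smooth gradient
field $Z$ with $k_1\le\Ric^Z\le k_2$, a point $x$, a linear isometric embedding
$\iota\colon\R^2\to T_xM$ and $f\in\mathscr C$ such that, at $x$,
\begin{gather*}
|\nabla P_tf-\iota A|+|G_tf-\iota B|
+\Big|\Phi_{p,t}(f)-\int_0^t|\zeta(r)|^2\,\vd r\Big|\le\varepsilon,\\
1-\varepsilon\le P_t|\nabla f|\le\|\nabla f\|_\infty\le1+\varepsilon.
\end{gather*}
Moreover, either one of the following can be required:
\begin{enumerate}[\rm(1)]
\item $Z=0$, and $M$ is compact if $k_2>0$;
\item $M$ has any prescribed dimension $d\ge9$, or $d\ge5$ if $k_1<0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For every $q\in[1,\infty)$, condition (ii) thus describes exactly the closure
of the set of triples $(\nabla P_tf,G_tf,(P_t|\nabla f|^q)^{1/q})$, taken up to
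isometry. Likewise, (iii) is the best upper bound on $\Phi_{p,t}(f)$ in terms
of the triple with $q=2$.

Knowledge of $\nabla f(x)$, which appears in \eqref{CT}, cannot improve these
bounds. Indeed, let $\psi\in C_0^\infty(T_xM)$ and add
$\eta\,\psi(\eta^{-1}\exp_x^{-1})$ to $f$. This changes $\nabla f(x)$ by the
arbitrary vector $\nabla\psi(0)$, while the change in the triple and in
$\Phi_{p,t}(f)$ tends to zero with $\eta$.
\end{remark}

\begin{remark}
Some condition on the dimension is needed. On a surface with $Z=0$, the process
$Q_t$ is a scalar in $[\e^{-k_2t},\e^{-k_1t}]$, and step (a) above gives (ii')
with $\tanh(\delta t)$ in place of $\delta t$. We do not determine the range in
the remaining low dimensions, nor for $Z=0$ in a fixed dimension.
\end{remark}

Wu \cite[Remark 1.1]{Wu} asked for a characterization of upper Ricci bounds
that uses no other geometric information. No dimension-free inequality between
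continuous functions of the above triple can provide one.

\begin{corollary}
Let $k_2\in\R$ and $t>0$. On complete manifolds with $\Ric\le k_2$ and $Z=0$,
the closure of the set of triples $(\nabla P_tf,G_tf,P_t|\nabla f|)$ is
described by the trivial inequality $|G_tf|\le P_t|\nabla f|$ alone.
\end{corollary}

\begin{proof}
By homogeneity it suffices to approximate $(A,B,1)$ with $|B|<1$. Choose $z$
with $\e^{-tz}=\mathrm ic$, where $c$ is so large that $\operatorname{Re}z<k_2$
and $|A|^2/c^2+|B|^2\le1$. Then $z\in D$ for sufficiently negative $k_1$, and
\eqref{data} holds for $\zeta(r)=\e^{-rz}$.
\end{proof}

The examples for Theorem~\ref{th2} are perturbations of spaces with almost
constant $\Ric^Z$. These carry a function $\tau$ that measures time along the
diffusion, and two functions whose gradients are short at the starting point
but almost orthonormal and parallel immediately afterwards.

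To be precise, fix $t>0$, $k_0\in\R$ and $\rho_1,\rho_2\in(0,1)$. Consider a
sequence of complete manifolds $N$ with smooth gradient fields $Z_0$, points
$x$, and smooth maps $\tau\colon N\to\R$ and $y\colon N\to\R^2$ vanishing at
$x$. Put
$$L_0=\Delta+Z_0,\qquad\Gamma=\big(\langle\nabla y_i,\nabla y_j\rangle\big)_{i,j},
\qquad K_R=\{|\tau|\le t+2,\ |y|\le R\}.$$
Tensors are measured in operator norm. We call the sequence a \emph{model} if
all $K_R$ are compact and, along the sequence:
\begin{enumerate}[(M1)]
\item $\Ric^{Z_0}\to k_0\id$ uniformly on $N$, and
$\Gamma(x)\to\diag(\rho_1^2,\rho_2^2)$;
\item uniformly on each $K_R$, we have $\Gamma\le\id+o(1)$ and
$$\nabla\tau,\quad\Hess\tau,\quad L_0\tau-1,\quad L_0y_i+k_0y_i,\quad
\nabla(L_0y_i+k_0y_i)\ \longrightarrow0;$$
\item uniformly on each $K_R\cap\{\tau\ge s\}$ with $s>0$, we have
$\Gamma\to\id$ and $\Hess y_i\to0$.
\end{enumerate}

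\begin{lemma}\label{models}
For all $t,k_0,\rho_1,\rho_2$ as above, there exist
\begin{enumerate}[\rm(1)]
\item a model with $Z_0=0$, consisting of compact manifolds if $k_0>0$;
\item a model of dimension $5$ if $k_0\le0$, and of dimension $9$ if $k_0>0$.
\end{enumerate}
\end{lemma}

The lemma is proved in Section~\ref{S4}. From now on, $\chi\colon\R\to[0,1]$ is
a fixed smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$.

\begin{proof}[Proof of Theorem \ref{th2}]
Choose $k_0\in(k_1,k_2)$, if possible positive in case (1) and negative in
case (2).

{\bf(a)} \emph{Reduction to a linear equation.} Put $w(s)=\zeta(t-s)$, and
define a real linear map of $\C$ by
$$H(s)\xi=k\xi+(z(t-s)-k)\,\frac{w(s)}{\overline{w(s)}}\,\bar\xi.$$
It is symmetric, with eigenvalues $k\pm|z(t-s)-k|\in[k_1,k_2]$, and $w'=Hw$. By
\eqref{data}, some real linear contraction $\C\to\R^2$ sends $w(0)$ to $A$ and
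$w(t)$ to $B$. In suitable orthonormal bases of the two planes it equals
$\diag(\rho_1,\rho_2)$ with $\rho_i\in[0,1]$. Thus
$$w'=Hw,\qquad|w(t)|=1,\qquad A_i=\rho_iw_i(0),\qquad B_i=\rho_iw_i(t).$$
For fixed $w(t)$, the quantities $A$, $B$ and $\int_0^t|w|^2$ depend
continuously on $\rho_i$ and on $H\in L^1$. We may therefore assume that
$\rho_i\in(0,1)$, that $H$ is smooth on $\R$ with spectrum in $(k_1,k_2)$, and
that $S=H-k_0\id$ has compact support in $(0,t)$.

Take the corresponding model from Lemma~\ref{models}. In case (2), raise its
dimension to $d$ by taking products with copies of $\R$ carrying the drift
$-k_0u\,\partial_u$. Below, $R$ is large, $o(1)$ refers to the limit along the
model with $R$ fixed, and the constants $c$ depend neither on $R$ nor on the
member of the sequence.

{\bf(b)} \emph{The perturbation.} Let $\chi_R(y)=\chi(\log|y|/\log R)$. Then
$$|y|\,|D\chi_R|+|y|^2\|D^2\chi_R\|\le c/\log R.$$
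Define
$$W(s,y)=\tfrac12\chi_R(y)\langle S(s)y,y\rangle,\qquad V=W(\tau,y),\qquad
Z=Z_0-\nabla V.$$
The support of $V$ lies in $K_{R^2}\cap\{\tau\ge s_0\}$ for some $s_0>0$. By
(M1)--(M3) and the chain rule, uniformly on $N$,
$$\Ric^Z=k_0g+\sum_{i,j}\partial_{y_i}\partial_{y_j}W\;
\vd y_i\otimes\vd y_j+o(1).$$
Here $\|D_y^2W-\chi_RS\|\le c/\log R$, and $\Gamma\to\id$ on the support of
$V$. The spectra of $k_0\id+\chi_RS=(1-\chi_R)k_0\id+\chi_RH$ stay in a fixed
compact subset of $(k_1,k_2)$. Hence $k_1\le\Ric^Z\le k_2$ for large $R$ and
far enough along the sequence. In particular, the diffusion does not explode.

On $K_R$ we have $\nabla V=\sum_i(S(\tau)y)_i\nabla y_i+o(1)$. By \eqref{Boch},
$$\square^Z\nabla y_i=\nabla L_0y_i+\Ric^{Z_0}\nabla y_i
-\nabla_{\nabla V}\nabla y_i.$$
Using (M1)--(M3) again, we find that, uniformly on $K_R$,
\begin{equation}\label{key}
\begin{gathered}
L\tau=1+o(1),\qquad L|y|^2\le c(1+|y|^2),\\
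\square^Z\nabla y_i=o(1),\qquad
\Ric^Z\nabla y_i=\sum_jH_{ij}(\tau)\nabla y_j+o(1).
\end{gathered}
\end{equation}
In case (2) we take $M=N$.

In case (1) we remove the drift $Z=-\nabla V$ by the warped product
construction used by Lott \cite{Lo}. Let $F$ be a product of $m/2$ compact
surfaces of constant curvature $k_0$, and equip $M=N\times F$ with
$g_N+\e^{-2V/m}g_F$. Its Ricci endomorphism preserves $TN$ and $TF$, where it
equals
$$\Ric^Z-\tfrac1m\,\vd V\otimes\nabla V\qquad\text{and}\qquad
k_0\e^{2V/m}+\tfrac1m\big(\Delta_NV-|\nabla V|^2\big)$$
respectively \cite[9.106]{Be}. Its Laplacian acts as $L$ on functions on $N$.
Since $V$ has compact support, we can choose $m$ so large that these two
expressions differ from $\Ric^Z$ and $k_0$ by $o(1)$. Then $k_1\le\Ric\le k_2$
on $M$. By \eqref{Boch}, the estimates \eqref{key} hold on $M$ with zero drift.
The rest of the proof applies to both cases.

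{\bf(c)} \emph{Localization.} Let $T$ be the minimum of $t$ and the first time
$s$ at which $|y(X_s)|=R$ or $|\tau(X_s)-s|=1$. Let $\Omega_0$ be the event that
neither happens on $[0,t]$. By It\^o's formula, \eqref{key} and
$\nabla\tau=o(1)$, Doob's and Gronwall's inequalities give
\begin{equation}\label{loc}
\E\sup_{s\le T}|\tau(X_s)-s|^2=o(1),\qquad\E|y(X_T)|^2\le c.
\end{equation}
Therefore $\P(\Omega_0^c)\le cR^{-2}+o(1)$. Put
$$f=\chi(|\tau|-t)\,\chi_R(y)\,\langle w(t),y\rangle\in C_0^\infty(M),\qquad
Y_s=\sum_iw_i(s)\nabla y_i.$$
By (M2), $\|\nabla f\|_\infty\le1+c/\log R+o(1)$. On $\Omega_0$ we have
$\nabla f(X_t)=Y_t(X_t)$. By (M1), there is an isometric embedding $\iota$ with
$Y_0(x)=\iota A+o(1)$ and $Y_t(x)=\iota B+o(1)$.

{\bf(d)} \emph{Computation of the limits.} Up to time $T$, the bounded process
$\pti sY_t(X_s)$ has drift $\pti s\square^ZY_t=o(1)$. Hence
$$|G_tf(x)-\iota B|\le cR^{-2}+o(1).$$
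Let $\mathcal N_s$ be the process $Q_s\pti sY_s(X_s)$ stopped at $T$. By
\eqref{key}, its drift for $s<T$ is
$$Q_s\pti s(\partial_s+\square^Z-\Ric^Z)Y_s
=Q_s\pti s\sum_i\big((H(s)-H(\tau(X_s)))w(s)\big)_i\nabla y_i+o(1),$$
which tends to zero in $L^1$ by \eqref{loc}. On the other hand,
$\mathcal M_s=Q_s\pti s\nabla P_{t-s}f(X_s)$ is a martingale by \eqref{cond}.
Both processes are bounded by $c$, and $\mathcal M_t=\mathcal N_t$ on
$\Omega_0$. Conditioning on $\mathscr F_s$ gives
\begin{equation}\label{MN}
\E|\mathcal M_s-\mathcal N_s|\le cR^{-2}+o(1),\qquad0\le s\le t.
\end{equation}
For $s=0$ this yields $|\nabla P_tf(x)-\iota A|\le cR^{-2}+o(1)$.

For fixed $s\in(0,t]$, (M3) and \eqref{loc} show that
$1_{\Omega_0}\big(|Y_s|(X_s)-|w(s)|\big)\to0$ in probability. Since
$\|Q_s^{-1}\|\le c$, it follows from \eqref{MN} that
$$\big|P_s|\nabla P_{t-s}f|^q(x)-|w(s)|^q\big|\le cR^{-2}+o(1),\qquad q=1,2.$$
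The case $s=t$, $q=1$ shows that $P_t|\nabla f|(x)$ is close to $1$. By
\eqref{shift} and \eqref{interp},
$$\lim_{n\to\infty}\Phi_{p,t}(f+n)=\int_0^tP_s|\nabla P_{t-s}f|^2\,\vd s.$$
By the case $q=2$ and bounded convergence, this is within $cR^{-2}+o(1)$ of
$\int_0^t|w|^2$. It remains to choose $R$ large, then a late member of the
sequence, and finally to replace $f$ by $f+n$ with $n$ large.
\end{proof}

\section{Construction of the model manifolds}\label{S4}
In the first construction, two spheres start from a very small radius and
expand along the diffusion as under a normalized backward Ricci flow. The use
of a high-dimensional factor to turn such a flow into an almost Einstein metric
goes back to Perelman \cite[\S6]{Pe}; see \cite{CH} for Brownian motion on his
manifold. The second construction uses Hamilton's cigar \cite{Ha} and its
well-known expanding counterparts. For $k_0>0$ we place a cigar in the fibres
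of a line bundle of large degree, a geometry suggested by Appleton's steady
solitons \cite{Ap}.

\begin{proof}[Proof of Lemma \ref{models} (1)]
Let $n$ be large. The constants in $O(\cdot)$ may depend on $n$, but not on a
second large integer $m$.

{\bf(a)} \emph{The metric.} Let $\mathbb M$ be the simply connected
$m$-dimensional space form of curvature $\kappa=k_0/(m+1)$, and let $r$ be the
distance from a point $o$. Let $\operatorname{sn}$ solve
$\operatorname{sn}''=-\kappa\operatorname{sn}$ with $\operatorname{sn}(0)=0$,
$\operatorname{sn}'(0)=1$. The function $\sigma=\operatorname{sn}^2(r)/(2m)$ is
smooth on $\mathbb M$. Its Hessian has radial eigenvalue
$(1-4m\kappa\sigma)/m$ and tangential eigenvalue $(1-2m\kappa\sigma)/m$, and
\begin{equation}\label{sigma}
\Delta_{\mathbb M}\sigma=1-2k_0\sigma,\qquad
|\nabla\sigma|^2=\frac{2\sigma}m(1-2m\kappa\sigma).
\end{equation}
For $i=1,2$, put
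$$\eta_i=\rho_i^{2(n-1)},\qquad a_i=\eta_i+(1-2k_0\eta_i)\sigma,\qquad
\varphi_i=\sqrt{2(n-1)a_i},\qquad\ell_i=\log\varphi_i.$$
We have $\Delta_{\mathbb M}a_i=1-2k_0a_i$. For large $n$ we also have
$1-2k_0\eta_i\ge\frac12$, so $a_i$ is comparable to $1+\sigma$. Hence, on all of
$\mathbb M$,
$$|\nabla\ell_i|^2+\|\Hess\ell_i\|=O(1/m),\qquad
\Delta_{\mathbb M}\ell_i=\frac{n-1}{\varphi_i^2}-k_0-2|\nabla\ell_i|^2.$$
Let $N=\mathbb M\times S^n\times S^n$, with the metric
$g_{\mathbb M}+\varphi_1^2g_{S^n}+\varphi_2^2g_{S^n}$. It is complete, and
compact if $k_0>0$. By the warped product formulas, its Ricci tensor is block
diagonal. On $T\mathbb M$ it equals
$$(m-1)\kappa\,g_{\mathbb M}-n\sum_i(\Hess\ell_i+\vd\ell_i\otimes\vd\ell_i),$$
and on the $i$-th sphere it has the eigenvalue
$$\frac{n-1}{\varphi_i^2}-\Delta_{\mathbb M}\ell_i
-n\langle\nabla\ell_i,\nabla\ell_1+\nabla\ell_2\rangle.$$
Thus $\Ric=k_0\id+O(1/m)$ uniformly on $N$.

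{\bf(b)} \emph{The functions.} Let $\tau=\hat\tau(\sigma)$, where $\hat\tau$ is
a fixed increasing diffeomorphism of $\R$ with
$\hat\tau(\int_0^s\e^{-2k_0u}\,\vd u)=s$ for $|s|\le t+3$. On the compact set
$K=\{\tau\le t+2\}$ we have $\vd/\vd\tau=(1-2k_0\sigma)\,\vd/\vd\sigma$. For a
smooth function $\psi$ of $\sigma$ that does not depend on $m$,
$$\Delta_N\psi=(1-2k_0\sigma)\psi'
+\big(\psi''+n(\ell_1+\ell_2)'\psi'\big)|\nabla\sigma|^2,$$
where primes denote derivatives in $\sigma$. So on $K$, by \eqref{sigma},
\begin{equation}\label{slow}
|\nabla\psi|^2+\|\Hess_N\psi\|=O(1/m),\qquad
\Delta_N\psi=\frac{\vd\psi}{\vd\tau}+O(1/m)\ \text{ in }C^1.
\end{equation}
Let $\theta_i$ be a Euclidean coordinate on the $i$-th unit sphere. Choose $x$
above $o$ with $\theta_1=\theta_2=0$, and define
$$\mu_i=(\e^{2k_0\tau}a_i)^{1/(2n-2)},\qquad y_i=\mu_i\varphi_i\theta_i.$$
Then $\mu_i(x)=\rho_i$, and on $K$,
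$$\frac{\vd\log\mu_i}{\vd\tau}=\frac1{\varphi_i^2},\qquad
\frac{\vd\log\varphi_i}{\vd\tau}=\frac{n-1}{\varphi_i^2}-k_0,\qquad
\Delta_N\theta_i=-\frac n{\varphi_i^2}\theta_i.$$
By \eqref{slow}, $\Delta_Ny_i=-k_0y_i+O(1/m)$ in $C^1(K)$. As
$\Hess_{S^n}\theta_i=-\theta_ig_{S^n}$, we also have on $K$
$$\Gamma=\diag\big(\mu_i^2(1-\theta_i^2)\big)+O(1/m),\qquad
\|\Hess y_i\|\le\frac{|y_i|}{\varphi_i^2}+O(m^{-1/2}).$$

Now let $n\to\infty$, with $m=m(n)$ so large that all the $O$-terms tend to
zero. The functions $a_i$ are bounded on $K$ uniformly in $n$, so
$\mu_i\le1+o(1)$ there. This proves (M1) and (M2). On $K\cap\{\tau\ge s\}$ the
$a_i$ are also uniformly bounded away from zero. Hence $\mu_i\to1$ and
$\varphi_i\to\infty$ there, and $|y|\le R$ forces $\theta_i\to0$. This proves
(M3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{models} (2)]
For a parameter $\Lambda\to\infty$, we first construct a complete manifold
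$\Sigma$, a gradient field $Z$ and a proper function $\psi$ such that, uniformly
on $\Sigma$,
\begin{equation}\label{block}
\Ric^Z=k_0\id+o(1),\qquad L\psi=\Lambda-\lambda\psi+o(1)\ \text{ in }C^1,
\end{equation}
for a constant $\lambda$. We use a radial coordinate $h\ge0$. Recall that if
$U$ is smooth, $U(0)=0$, $U'(0)=\Lambda$, and $\vartheta$ is an angular form of
period $2\pi$, then $U^{-1}\vd h^2+4\Lambda^{-2}U\vartheta^2$ closes up smoothly
at $h=0$.

{\bf(a)} \emph{The case $k_0\le0$.} Let $\Sigma=\R^2$ carry this metric, with
$$U=\Big(1+\frac{2k_0}{\Lambda^2}\Big)(1-\e^{-\Lambda h})-\frac{2k_0h}\Lambda,
\qquad Z=\Lambda\nabla h.$$
It is complete, since $U$ grows at most linearly. We have
$\Ric=-\frac12U''g$, $\Hess h=\frac12U'g$ and
$Lh=U'+\Lambda U=\Lambda-2k_0h$. Hence \eqref{block} holds without error terms,
for $\psi=h$ and $\lambda=2k_0$.

{\bf(b)} \emph{The case $k_0>0$.} Let $(S^2,g_0)$ have curvature $2k_0$. Let
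$\Sigma$ be the complex line bundle of degree $q$ over $S^2$, with connection
form $\vartheta$ such that $\vd\vartheta=qk_0\operatorname{vol}_{g_0}$. Put
$\Lambda=q\sqrt{2k_0}$, $\nu=k_0/\Lambda$ and
$$u=\chi(h)\,\e^{-\Lambda h+k_0h^2/2},\qquad U=1-u,\qquad
\gamma=\Lambda-\nu-k_0h.$$
Define a smooth function $\beta$ by $\beta(0)=0$ and $U\beta'=k_0hu$. For large
$q$ we have $u\le\e^{-\Lambda h/2}$, so $0\le\beta'\le2\nu$ and
$0\le\beta\le4\nu$. Set
$$g=U^{-1}\vd h^2+4\Lambda^{-2}U\vartheta^2+\e^{2\beta}g_0,\qquad
Z=(\gamma-2\beta')\nabla h.$$
This metric is complete, being cylindrical for $h\ge2$. The form
$2\vartheta/\Lambda$ has differential $\sqrt{2k_0}\operatorname{vol}_{g_0}$. By
the submersion formulas \cite[Chapter 9]{Be}, the eigenvalues of $\Ric$ in the
radial, circle and base directions are
\begin{gather*}
-\tfrac12U''-U'\beta'-2U\beta''-2U\beta'^2,\qquad
-\tfrac12U''-U'\beta'+k_0U\e^{-4\beta},\\
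-(U\beta')'-2U\beta'^2+2k_0\e^{-2\beta}-k_0U\e^{-4\beta}.
\end{gather*}
Those of $\Hess h$ are $\frac12U'$, $\frac12U'$ and $U\beta'$. Consequently
$L\phi=(U\phi')'+\gamma U\phi'$ for functions $\phi$ of $h$, and the eigenvalues
of $\Ric^Z$ are
\begin{equation}\label{eig}
\begin{gathered}
\tfrac12(u''+\gamma u')+k_0U-2U\beta'^2,\qquad
\tfrac12(u''+\gamma u')+k_0U\e^{-4\beta},\\
-L\beta+2k_0\e^{-2\beta}-k_0U\e^{-4\beta}.
\end{gathered}
\end{equation}
The following identities hold up to terms that are supported in $1\le h\le2$
and exponentially small in $C^1$:
\begin{align*}
u'+\gamma u&=-\nu u,& u''+\gamma u'&=2k_0u-\nu k_0hu,\\
Lh&=\gamma+\nu u,& L\beta&=k_0u-\nu k_0hu.
\end{align*}
Since $u+U=1$, all three expressions in \eqref{eig} are $k_0+o(1)$. For
$\psi=h-\beta/\Lambda$ we obtain, with errors of the same kind,
$$L\psi=\Lambda-k_0\psi-\nu(1+\beta)+\nu^2hu.$$
As $hu$ and $(hu)'$ are uniformly bounded, \eqref{block} holds with
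$\lambda=k_0$.

{\bf(c)} \emph{The model.} Let $N=\R\times\Sigma\times\Sigma$. Let $Z_0$ be the
sum of the fields $Z$ on the two copies of $\Sigma$ and of
$(m-k_0r)\partial_r$ on $\R$. Put $\tau=\hat\tau(r/m)$, where $\hat\tau$ is now
an increasing diffeomorphism of $\R$ with
$\hat\tau(\int_0^s\e^{-k_0u}\,\vd u)=s$ for $|s|\le t+3$. On
$\{|\tau|\le t+2\}$, any fixed smooth function $\phi(\tau)$ has gradient and
Hessian $O(1/m)$, and $L_0\phi(\tau)=\phi'(\tau)+O(m^{-2})$ in $C^1$.

Let $x=(0,x_1,x_2)$, where $\e^{-\Lambda h(x_i)}=1-\rho_i^2$. Write $\psi_i$ for
$\psi$ on the $i$-th copy of $\Sigma$, and define
$$y_i=\e^{(\lambda-k_0)\tau}\big(\psi_i-\bar\psi_i(\tau)\big),\qquad
\bar\psi_i'=\Lambda-\lambda\bar\psi_i,\quad\bar\psi_i(0)=\psi(x_i).$$
The sets $K_R$ are compact. Let $\Lambda\to\infty$, with $m=m(\Lambda)$
sufficiently large. By \eqref{block}, on each $K_R$ we have
$L_0y_i+k_0y_i\to0$ in $C^1$. Moreover,
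$$\Gamma=\e^{2(\lambda-k_0)\tau}\diag\big(|\nabla\psi_i|^2\big)+o(1),\qquad
\Hess y_i=\e^{(\lambda-k_0)\tau}\Hess\psi_i+o(1),$$
and, on each copy of $\Sigma$,
$$|\nabla\psi|^2=U+o(1),\qquad
\frac h\Lambda=\int_0^\tau\e^{-\lambda u}\,\vd u+o(1).$$
In particular, $h$ is at least a positive multiple of $\Lambda$ on
$K_R\cap\{\tau\ge s\}$.

In case (a) it follows that $U=\e^{-2k_0\tau}-\e^{-\Lambda h}+o(1)$ on $K_R$,
and that $U'\to0$ on $K_R\cap\{\tau\ge s\}$. In case (b) we have $U\le1$
everywhere, while $U=1$ and $\Hess\psi=0$ for $h\ge2$. In both cases
$U(h(x_i))\to\rho_i^2$. These facts give (M1)--(M3).
\end{proof}

\end{document}
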